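\documentclass[a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{An index formula for the odd-number limitation of delayed feedback control in autonomous systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the odd-number limitation for autonomous systems is a special case of an identity between fixed point indices. The identity holds for every isolated periodic orbit, hyperbolic or not, and for non-invasive feedback which may be nonlinear and non-differentiable. For extended time-delayed feedback it strengthens the condition of Amann and Hooton from the sign of a limit to a strict inequality on every nearby induced orbit. If the delay is tuned by a law which converges to the period of a periodic signal, then the original odd-number limitation holds again, for all gains.
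\end{abstract}

\section{Introduction}

A chaotic attractor typically contains many unstable periodic orbits, and small forces can make one of them attracting \cite{OGY}. The method of Pyragas \cite{Pyr92} achieves this without a model. It feeds back the difference $x(t-\hat\tau)-x(t)$, which vanishes on any orbit whose period equals the delay $\hat\tau$. The extended delayed feedback control (EDFC) of Socolar et al.\ \cite{SSG} adds a memory of earlier differences and is non-invasive in the same sense.

In periodically forced systems both schemes fail for a hyperbolic orbit if the number $m$ of its real Floquet multipliers above one is odd \cite{Nak,NU}. Fiedler et al.\ \cite{Fie} showed that this \emph{odd-number limitation} is false for autonomous systems. A correct autonomous version was found by Hooton and Amann for Pyragas control \cite{HA} and by Amann and Hooton for EDFC \cite{AH}. It involves the orbit which is induced when $\hat\tau$ is detuned from the period $\tau$ of the target. The period $\tilde\tau$ of this orbit had been calculated to first order in \cite{Just,NP}. In terms of the ratio
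\begin{equation}\label{r}
r=\frac{\hat\tau-\tau}{\hat\tau-\tilde\tau},
\end{equation}
the theorem of \cite{AH} states that a hyperbolic orbit is unstable under linear EDFC if $(-1)^m\lim_{\hat\tau\to\tau}r<0$.

Pyragas and Novi\v{c}enko \cite{PN} used this criterion to design gains, and Sieber \cite{Sie} proved that EDFC with periodic gains can stabilise a generic orbit of known period. Hooton, Kravetc and Rachinskii \cite{HKR} carried the limitation over to symmetric systems. De Wolff and Schneider \cite{dWS} derived several limitations from the invariance of the geometric multiplicity of the multiplier one. All these limitations are obtained by linearisation and need a differentiable controller. The criterion of \cite{AH} also gives no answer if the limit of $r$ is zero, or if the target has a second multiplier equal to one, as it does at a fold. Finally, it takes the delay to be fixed, whereas an unknown period is often found by tuning the delay automatically \cite{KPP,PP}. For one gradient law, Novi\v{c}enko \cite{Nov} found by phase reduction that the tuning rate needs an extra factor which is negative for odd $m$.

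Here we remove these restrictions by replacing Floquet multipliers with the fixed point index. We obtain an exact relation between the indices of the free orbit, the controlled orbit and the induced orbits. It yields a stronger form of the condition in \cite{AH}. We also prove a limitation for self-tuning controllers which no choice of gain can avoid.

Three of the ideas we use are established. Index obstructions to asymptotic stability are classical \cite{KZ}. Fuller \cite{Ful} treated the period as an additional variable in index theory. Switching off a non-invasive control by a homotopy is the method used in \cite{dWS} for linear equations. To our knowledge the three theorems below are new. They are stated in Section~\ref{sec:state} and proved in Section~\ref{sec:proof}. Section~\ref{sec:disc} gives consequences, and examples which show that the conditions are sharp.

\section{Statement of the theorems}\label{sec:state}

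Let $f:\R^n\to\R^n$ be locally Lipschitz, and let $x^*$ be a non-constant solution of period $\tau$ of
\begin{equation}\label{free}
\dot x(t)=f(x(t)).
\end{equation}
Put $\ell(\xi)=\langle\xi-x^*(0),\dot x^*(0)\rangle$. Let $p$ be the Poincar\'e map of the hyperplane $\Sigma=\{\ell=0\}$, taken at the crossing close to time $\tau$. We assume only that the orbit is \emph{isolated}, which means that $x^*(0)$ is an isolated fixed point of $p$. Its \emph{index} $i$ is the local Brouwer degree of $\mathrm{id}-p$. If $f$ is $C^1$ and the Floquet multiplier $\mu_1=1$ is algebraically simple, then
\begin{equation}\label{im}
i=\sgn\prod_{k=2}^n(1-\mu_k)=(-1)^m .
\end{equation}
At a generic fold $i=0$, and more degenerate orbits can have other integer indices.

The control force may depend on the whole past $x_t(s)=x(t+s)$, $s\le0$. Fix a number $M$ larger than the maxima of $|x^*|$ and $|\dot x^*|$, and put
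\[
X=\{\phi:(-\infty,0]\to\R^n \;:\; |\phi|\le M,\ \operatorname{Lip}\phi\le M\},\qquad \|\phi\|=\sup_{s\le0}e^{s}|\phi(s)| .
\]
The set $X$ is compact and convex, and convergence in $X$ is locally uniform convergence. The controlled system is
\begin{equation}\label{ctrl}
\dot x(t)=f(x(t))+u(x_t,\hat\tau),
\end{equation}
where $u(\phi,a)$ is defined for $\phi\in X$ and $a$ near $\tau$. We call $u$ \emph{admissible} if it has two properties.
\begin{itemize}
\item[(A1)] It is continuous, and $|u(\phi,a)-u(\psi,a')|\le L(\sup|\phi-\psi|+|a-a'|)$ for some constant $L$.
\item[(A2)] It is non-invasive: $u(\phi,a)=0$ whenever $\phi$ has period $a$.
\end{itemize}
The main example is nonlinear EDFC,
\begin{equation}\label{edfc}
u=G(x(t),y(t)),\qquad y(t)=\sum_{j=0}^\infty R^j\bigl[x(t-(j+1)\hat\tau)-x(t-j\hat\tau)\bigr],
\end{equation}
where $G$ is locally Lipschitz, $G(x,0)=0$, and the matrix $R$ satisfies $R^j\to0$. Property (A1) holds because $\sum_j j|R^j|<\infty$. The scheme in \cite{AH} is $G=Ky$. Saturation, dead zones, state-dependent gains, loop latency and stable linear filters acting on $y$ are all admissible.

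Let $S=\{\phi\in X:\ell(\phi(0))=0\}$ and $\phi^*=x^*_0$. For $(\phi,\hat\tau)$ near $(\phi^*,\tau)$, the solution with $x_0=\phi\in S$ crosses $\Sigma$ at a unique time $T=T(\phi,\hat\tau)$ close to $\tau$. We call the passage from $0$ to $T$ a \emph{revolution} and define the return map $P_{\hat\tau}(\phi)=x_T$.

We say that the control \emph{stabilises} the orbit if $\phi^*$ is an asymptotically stable fixed point of $P_\tau$. This is orbital asymptotic stability, tested on Lipschitz perturbations only. For \eqref{edfc} it follows from orbital asymptotic stability in the usual phase space of pairs $(x,y)$ on $[-\tau,0]$. Indeed, these pairs depend continuously on $\phi\in X$, and a history is close to $\phi^*$ once sufficiently many of its latest revolutions are close to $x^*$.

A fixed point of $P_{\hat\tau}$ is a periodic solution of \eqref{ctrl} with period $\tilde\tau=T$, and we call it an \emph{induced orbit}. We do not assume that induced orbits exist or are unique. An induced orbit \emph{overshoots} if $r<0$, that is, if $\hat\tau$ lies strictly between $\tau$ and $\tilde\tau$. Since $S$ is compact and convex, isolated sets of induced orbits have a fixed point index, whose properties we recall in Section~\ref{sec:proof}.

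\medskip
\textbf{Theorem 1:} Let $x^*$ be an isolated orbit of index $i$, and let $u$ be admissible. Suppose that $\phi^*$ is an isolated fixed point of $P_\tau$, with index $I$. For every sufficiently small open ball $B\subset S$ about $\phi^*$ there is an $\eta>0$ such that the following holds for $0<|\hat\tau-\tau|\le\eta$. The induced orbits in $B$ have total index $I$, and none of them has $\tilde\tau=\hat\tau$. The total index of those which overshoot has a constant value $n_+$ for $\hat\tau>\tau$ and a constant value $n_-$ for $\hat\tau<\tau$, and
\begin{equation}\label{main}
I=i+n_++n_- .
\end{equation}
If the control stabilises the orbit, then $I=1$, and hence $n_++n_-=1-i$.

\medskip
For hyperbolic orbits this becomes a condition on each single induced orbit.

\medskip
\textbf{Theorem 2:} Let $f$ be $C^1$ and let the multiplier $\mu_1=1$ be algebraically simple. Let $u$ be given by \eqref{edfc}, where the Lipschitz constant of $G(\cdot,y)$ on bounded sets tends to zero as $y\to0$. If the control stabilises the orbit, then for sufficiently small $B$ and $\eta$ there is an induced orbit in $B$ for each $|\hat\tau-\tau|\le\eta$, and every such orbit other than $x^*$ satisfies
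\begin{equation}\label{strict}
(-1)^m\,\frac{\hat\tau-\tau}{\hat\tau-\tilde\tau}>0 .
\end{equation}

The hypothesis on $G$ holds if $G$ is $C^1$. It also holds if $G=K(x)U(y)$ with locally Lipschitz $K$ and $U$ and with $U(0)=0$.

We now let the controller adjust its own delay. A \emph{tuning law} has a state $\zeta\in\R^N$ whose first component is the current delay $\hat\tau$ in \eqref{ctrl}. It evolves by
\begin{equation}\label{tune}
\dot\zeta=g(x_t,\zeta)\ \text{ during a revolution},\qquad \zeta\mapsto\Theta(\zeta,T)\ \text{ at its end}.
\end{equation}
Here $g$ satisfies (A1) locally in $\zeta$, the map $\Theta$ is continuous, and $T$ is the duration of the revolution. Either part may be trivial.

The law can be tested without the plant. Feed it a prescribed $T$-periodic signal $x$ with $x_0\in S$, and let $H_x(\zeta)$ be its state after one revolution, including the reset. We assume that $H_{x^*}$ has an isolated fixed point $\zeta^*$, and we denote its index by $\sigma$. We call the law \emph{faithful} if it cannot lock to a wrong delay, in the following sense. Whenever $T$ is close to $\tau$ and $x$ is close to $x^*$ in $C^1[0,T]$, every fixed point of $H_x$ near $\zeta^*$ gives $\hat\tau(t)\equiv T$ throughout the revolution. We call the law \emph{convergent} if $\zeta^*$ is asymptotically stable for $H_{x^*}$.

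The closed loop \eqref{ctrl}, \eqref{tune} has the return map $Q(\phi,\zeta)=(x_T,\Theta(\zeta(T),T))$. It stabilises the orbit if $(\phi^*,\zeta^*)$ is asymptotically stable for $Q$.

\medskip
\textbf{Theorem 3:} Let $x^*$ be an isolated orbit of index $i$, let $u$ be admissible, and let the tuning law be faithful. Then $(\phi^*,\zeta^*)$ is an isolated fixed point of $Q$ with index $\sigma i$. Stabilisation therefore requires $i=\sigma=\pm1$. In particular, if the law is convergent, then no admissible control stabilises a hyperbolic orbit with odd $m$.

\section{Proof of the theorems}\label{sec:proof}

We use the fixed point index $\ind(F,U)$ of a continuous map $F:U\to C$. Here $C$ is a closed, convex and locally compact subset of a Banach space, $U$ is open in $C$, and the fixed point set is compact. The following properties can be found in \cite{GD}.
\begin{itemize}
\item The index is additive over disjoint parts of the fixed point set. It is zero if there are no fixed points, and one for a constant map with value in $U$.
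\item It is invariant under homotopies, also with varying domain, whose fixed points form a compact set.
\item It is multiplicative for Cartesian products of maps.
\item It is commutative: $F\circ E$ and $E\circ F$ have the same index on corresponding sets of fixed points.
\end{itemize}
We also need the known fact that \emph{an asymptotically stable fixed point $z$ has index one}, and we recall the argument. A small closed ball about $z$ is attracted uniformly, so $F^j$ maps it into its interior for all large $j$. By convexity $F^j$ has index one on this ball, in which $z$ is its only fixed point. For prime $j$, the mod $p$ theorem \cite{Ste,MPN} states that the indices of $F^j$ and $F$ at $z$ are congruent modulo $j$. As this holds for all large primes, $F$ has index one at $z$.

We prove Theorem~3 first, and then obtain Theorem~1 by applying it to an auxiliary tuning law. For $0\le\lambda\le1$ let $Q^\lambda$ be the return map of the closed loop with $u$ replaced by $\lambda u$.

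\medskip
\textbf{Lemma 1:} For a faithful law, $Q^\lambda$ is defined on a neighbourhood of $(\phi^*,\zeta^*)$ which does not depend on $\lambda$, and it is continuous in $(\phi,\zeta,\lambda)$. As $(\phi,\zeta)\to(\phi^*,\zeta^*)$, we have $T\to\tau$ and $x-x^*\to0$ in $C^1[0,T]$, uniformly in $\lambda$.

Proof: The response of the law to $x^*$, started at $\zeta^*$, has $\hat\tau\equiv\tau$. By (A2), $x^*$ and this response solve the closed loop on $[0,\tau]$ for every $\lambda$. Along this trajectory $|x|<M$ and $|f+\lambda u|<M$. Multiply the right-hand sides by a Lipschitz cut-off which equals one near the trajectory and is supported in a bounded set where these inequalities hold. By (A1), Picard iteration in the supremum norm then gives unique solutions with $x_t\in X$.

The solutions form an equicontinuous family, and every limit of solutions is a solution. Uniqueness therefore implies continuous dependence on $(\phi,\zeta,\lambda)$, and the equation gives the same for $\dot x$. Solutions starting near $(\phi^*,\zeta^*)$ are thus unaffected by the cut-off up to a time slightly larger than $\tau$. They satisfy $\frac{d}{dt}\ell(x(t))>0$ near $t=\tau$, so $T$ is unique and continuous. This proves Lemma~1.

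\medskip
For $\lambda=0$ the first component of $Q^\lambda$ does not depend on $\zeta$, and we denote it by $P^0(\phi)$. It shifts the history and appends one revolution of \eqref{free}. The next lemma shows that carrying the history along does not change the index.

\medskip
\textbf{Lemma 2:} The point $\phi^*$ is an isolated fixed point of $P^0$ with index $i$.

Proof: For $\xi\in\Sigma$ near $x^*(0)$ define $E(\xi)\in S$ by $E(\xi)(s)=\phi^*(s)+\xi-x^*(0)$. Consider the homotopy in $S$
\[
\phi\mapsto(1-\lambda)P^0(\phi)+\lambda E\bigl(p(\phi(0))\bigr),\qquad 0\le\lambda\le1 .
\]
Let $\phi$ be a fixed point near $\phi^*$. Evaluation at $s=0$ gives $\phi(0)=p(\phi(0))$, so $\phi(0)=x^*(0)$. The appended revolution is then that of $x^*$, and therefore
\[
\|\phi-\phi^*\|=(1-\lambda)\|P^0(\phi)-\phi^*\|=(1-\lambda)e^{-\tau}\|\phi-\phi^*\| .
\]
Hence $\phi=\phi^*$, and the index is constant along the homotopy. At $\lambda=1$ the map is the composition of $\phi\mapsto p(\phi(0))$ with $E$. The composition in the other order is $p$, and commutativity proves Lemma~2.

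\medskip
\textbf{Proof of Theorem 3:} Let $(\phi,\zeta)$ be a fixed point of $Q^\lambda$ near $(\phi^*,\zeta^*)$. The equation $x_T=\phi$ says that $x$ is $T$-periodic on $(-\infty,T]$. By Lemma~1 this signal is close to $x^*$ in $C^1[0,T]$, and $\zeta$ is a fixed point of $H_x$. Faithfulness gives $\hat\tau(t)\equiv T$, so the control force vanishes by (A2). Thus $x$ is a periodic solution of \eqref{free}. Since $x^*$ is isolated, $\phi=\phi^*$, and since $\zeta^*$ is isolated, $\zeta=\zeta^*$.

The neighbourhood in this argument does not depend on $\lambda$, so $Q=Q^1$ and $Q^0$ have the same index. Write $Q^0(\phi,\zeta)=(P^0(\phi),A(\phi,\zeta))$, where $A(\phi^*,\cdot)=H_{x^*}$. The homotopy
\[
(\phi,\zeta)\mapsto\bigl(P^0(\phi),\,A(\phi^*+\lambda(\phi-\phi^*),\zeta)\bigr)
\]
has no nearby fixed point except $(\phi^*,\zeta^*)$, because its first component forces $\phi=\phi^*$. It joins $Q^0$ to the product $P^0\times H_{x^*}$, whose index is $i\sigma$ by Lemma~2.

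If the orbit is stabilised, then $i\sigma=1$. A convergent law has $\sigma=1$, and the last claim follows from \eqref{im}. This proves Theorem~3.

\medskip
We return to a fixed delay, which we now write as $a$. For a continuous real function $\gamma(\phi,a)$ put
\[
Q_\gamma(\phi,a)=\bigl(P_a(\phi),\,a-\gamma(\phi,a)\bigr).
\]
The fixed points of $Q_\gamma$ are the induced orbits on which $\gamma$ vanishes. The following lemma counts them when $\gamma$ changes sign across an interval of delays.

\medskip
\textbf{Lemma 3:} Let $W\subset S\times\R$ be an open set on which $P_a(\phi)$ is defined, with slices $W_a=\{\phi:(\phi,a)\in W\}$. Let $a_1<a_2$, and suppose that
\[
Z_W=\{(\phi,a)\in W:\ a_1\le a\le a_2,\ P_a(\phi)=\phi\}
\]
is compact. Then $\ind(P_a,W_a)$ has the same value for all $a\in[a_1,a_2]$. If $\gamma<0$ on $Z_W\cap\{a=a_1\}$ and $\gamma>0$ on $Z_W\cap\{a=a_2\}$, then this value is the index of $Q_\gamma$ on $W\cap\{a_1<a<a_2\}$.

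Proof: The first claim is homotopy invariance. For the second, fix $a_0\in(a_1,a_2)$ and deform $\gamma$ linearly into $a-a_0$. The signs at the two ends are preserved, so the fixed points stay in a compact subset of $W\cap\{a_1<a<a_2\}$. The final map $(\phi,a)\mapsto(P_a(\phi),a_0)$ takes its values in $S\times\{a_0\}$. By commutativity its index is $\ind(P_{a_0},W_{a_0})$. This proves Lemma~3.

\medskip
\textbf{Proof of Theorem 1:} Put $d(\phi,a)=a-T(\phi,a)$. The map $Q_d(\phi,a)=(P_a(\phi),T(\phi,a))$ is the closed loop for the tuning law $g=0$, $\Theta(a,T)=T$. For this law $H_x$ is the constant $T$, so the law is faithful and $\sigma=1$. By Theorem~3, $(\phi^*,\tau)$ is an isolated fixed point of $Q_d$ with index $i$.

Choose $B$ and $\eta$ so small that $(\phi^*,\tau)$ is the only fixed point of $Q_d$ in $\bar B\times[\tau-\eta,\tau+\eta]$, and $\phi^*$ is the only fixed point of $P_\tau$ in $\bar B$. Since $\partial B$ is compact, we can decrease $\eta$ so that $P_a$ has no fixed point on $\partial B$ for $|a-\tau|\le\eta$. The set
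\[
Z=\{(\phi,a):\ \phi\in B,\ |a-\tau|\le\eta,\ P_a(\phi)=\phi\}
\]
is then compact, and $d$ vanishes on $Z$ only at $(\phi^*,\tau)$. Lemma~3 gives $\ind(P_a,B)=I$ for $|a-\tau|\le\eta$.

The overshooting orbits are the points of $Z$ in the open set
\[
O=\{(\phi,a):\ \phi\in B,\ (a-\tau)\,d(\phi,a)<0\}.
\]
Over a closed interval of delays which does not contain $\tau$, the function $(a-\tau)d$ has no zero on $Z$. The part of $Z\cap O$ over such an interval is therefore compact, and Lemma~3 shows that $n_+$ and $n_-$ are well-defined constants.

Now take a continuous function $\chi(a)\in[0,1]$ which equals one for $|a-\tau|\le\eta/2$ and zero for $|a-\tau|\ge\eta$. Put
\[
\gamma=\chi\,d+(1-\chi)(a-\tau).
\]
At $a=\tau\pm\eta$ we have $\gamma=\pm\eta$. By Lemma~3, $Q_\gamma$ has index $I$ on $B\times(\tau-\eta,\tau+\eta)$. We count its fixed points a second time, in three groups.

For $|a-\tau|\le\eta/2$ we have $Q_\gamma=Q_d$. The only fixed point there is $(\phi^*,\tau)$, with index $i$. At any other fixed point, $\gamma=0$ is a convex combination of the non-zero numbers $d$ and $a-\tau$. These numbers have opposite signs, so the point lies in $O$.

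On $Z\cap O$ we have $\gamma=d<0$ at $a=\tau+\eta/2$, and $\gamma>0$ at $a=\tau+\eta$. By Lemma~3 with $W=O$, the fixed points between these two delays have total index $n_+$. Likewise, on $Z\cap O$ we have $\gamma<0$ at $a=\tau-\eta$, and $\gamma=d>0$ at $a=\tau-\eta/2$. The fixed points between these delays have total index $n_-$.

Additivity gives \eqref{main}. If $\phi^*$ is asymptotically stable, then it is isolated and $I=1$. This proves Theorem~1.

\medskip
For Theorem~2 we need to know how the induced orbits are arranged. They need not be a function of $\hat\tau$, but they are a function of the relative mismatch $\epsilon=\hat\tau/\tilde\tau-1$.

\medskip
\textbf{Lemma 4:} Let $f$, $x^*$ and $G$ be as in Theorem~2. For each small $\epsilon$ there is exactly one induced orbit near $x^*$ with $\hat\tau=(1+\epsilon)\tilde\tau$. This orbit and its period depend continuously on $\epsilon$, and for $\epsilon=0$ it is $x^*$.

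Proof: Write $x(t)=\xi(t/T)$, where $\xi$ has period one, and put $\xi^*(s)=x^*(\tau s)$. If $\hat\tau=(1+\epsilon)T$, then $y(t)=(Y_\epsilon\xi)(t/T)$, where
\[
(Y_\epsilon\xi)(s)=\sum_{j\ge0}R^j\bigl[\xi(s-(j+1)\epsilon)-\xi(s-j\epsilon)\bigr],\qquad
\sup|Y_\epsilon\xi|\le|\epsilon|\,\sup|\xi'|\sum_{j\ge0}|R^j| .
\]
By Lemma~1, the induced orbits near $x^*$ correspond to the solutions $(\xi,T)$ near $(\xi^*,\tau)$ in $C^1_{\rm per}\times\R$ of
\begin{equation}\label{bvp}
\xi'-Tf(\xi)=T\,G(\xi,Y_\epsilon\xi),\qquad \ell(\xi(0))=0 .
\end{equation}
The left-hand side of the differential equation is a $C^1$ map into $C^0_{\rm per}$. Its derivative at $(\xi^*,\tau)$ is
\[
\Lambda(w,\vartheta)=w'-\tau Df(\xi^*)w-\vartheta f(\xi^*),\qquad w(0)\perp\dot x^*(0).
\]
Let $\Phi$ be the monodromy matrix. By variation of constants, $\Lambda$ is an isomorphism if the map
\[
(w(0),\vartheta)\mapsto(1-\Phi)w(0)-\vartheta\dot x^*(0)
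\]
is injective. In its kernel we have $(1-\Phi)^2w(0)=0$. Since $\mu_1$ is simple, $w(0)$ is then parallel to $\dot x^*(0)$, which forces $w(0)=0$ and $\vartheta=0$.

The right-hand side of \eqref{bvp} is continuous in $\epsilon$ and is $O(\epsilon)$. By the bound on $Y_\epsilon$ and the hypothesis on $G$, its Lipschitz constant as a map from $C^1_{\rm per}\times\R$ to $C^0_{\rm per}$ tends to zero with $\epsilon$. Hence
\[
(\xi,T)\mapsto(\xi,T)-\Lambda^{-1}\bigl[\xi'-Tf(\xi)-TG(\xi,Y_\epsilon\xi)\bigr]
\]
is a contraction of a small closed ball about $(\xi^*,\tau)$, uniformly for small $\epsilon$. Its fixed point is unique and continuous in $\epsilon$. This proves Lemma~4.

\medskip
\textbf{Proof of Theorem 2:} Along the curve of Lemma~4 put $h(\epsilon)=\hat\tau-\tau=(1+\epsilon)\tilde\tau(\epsilon)-\tau$. Then $r=h(\epsilon)/(\epsilon\tilde\tau)$. A zero of $h$ with $\epsilon\ne0$ is a fixed point of $P_\tau$ with period different from $\tau$. Since $\phi^*$ is asymptotically stable, $h$ has no such zero in some interval $|\epsilon|<\epsilon_0$. So $h$ has a constant sign on each half of this interval.

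Take $B$ and $\eta$ in Theorem~1 so small that all induced orbits concerned have $|\epsilon|<\epsilon_0$. Since $I=1$, induced orbits exist for every $|\hat\tau-\tau|\le\eta$, and so $h$ takes both signs. It follows that $r$ has the same sign for all $0<|\epsilon|<\epsilon_0$.

If $r>0$, then $n_+=n_-=0$, and \eqref{main} gives $i=1$. If $r<0$, then every induced orbit overshoots, so $n_+=n_-=1$ and $i=-1$. In both cases $\sgn r=i=(-1)^m$. This proves Theorem~2.

\section{Discussion}\label{sec:disc}

Condition \eqref{strict} implies the necessary condition $(-1)^m\lim r\ge0$ of \cite{AH}. It remains informative when this limit is zero, and when the limit does not exist because the controller has a corner at $y=0$.

Theorem~1 covers the degenerate orbits as well. If the target is stabilised, then the overshooting orbits on the two sides of $\tau$ together have index $1-i$, and the other induced orbits have index $1+i$. This has three consequences.
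\begin{itemize}
\item Any orbit with $i\ne1$ can be stabilised only if overshooting occurs for all small detunings of at least one sign.
\item If the induced orbit is unique, it overshoots on exactly $1-i$ of the two sides. At a fold this means exactly one side.
\item If $|i|\ge2$, then one of $n_\pm$ lies outside $\{0,1\}$. On that side, orbits with $r<0$ and with $r>0$ coexist. One of the two groups has negative index, so it contains an orbit which is not asymptotically stable.
\end{itemize}

A planar family shows that Theorem~2 is sharp. With $x=e^\rho(\cos\theta,\sin\theta)$, consider
\begin{equation}\label{ex}
\dot\theta=1+\rho,\qquad \dot\rho=b(\rho)-k\Delta,\qquad \Delta(t)=\theta(t)-\theta(t-\hat\tau)-2\pi ,
\end{equation}
where $b$ is $C^1$ and $b(0)=0$. The target is $\rho=0$, with $\tau=2\pi$, and we take $0<k\tau^2<2$. Since $\Delta$ is the small angle from $x(t-\hat\tau)$ to $x(t)$, the control has the form \eqref{edfc} near the orbit, with $R=0$ and smooth $G$. Put $q(\rho)=b(\rho)-k\tau\rho$. For $\hat\tau=\tau$ and $t\ge\tau$ we have $\Delta=\int_{t-\tau}^t\rho$, and an integration by parts gives
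\[
\dot\rho(t)=q(\rho(t))+k\int_0^\tau(\tau-s)\dot\rho(t-s)\,ds .
\]
Consider the functional
\[
V=-\int_0^{\rho(t)}q(v)\,dv+\frac k4\int_0^\tau(\tau-s)^2\dot\rho(t-s)^2\,ds .
\]
Substituting for $q$ and using $2\dot\rho(t)\dot\rho(t-s)\le\dot\rho(t)^2+\dot\rho(t-s)^2$, we find $\dot V\le-(1-k\tau^2/2)\dot\rho^2$. The orbit is therefore Lyapunov stable if $-\int_0^\rho q$ has a strict local minimum at zero. Suppose further that $\rho q(\rho)<0$ for small $\rho\neq0$. As $\dot\rho$ is square integrable and uniformly continuous, $\dot\rho\to0$. Then $q(\rho)\to0$, so $\rho\to0$ and the orbit is stabilised.

Let $b'(0)>0$, so that $m=1$. The induced orbits of Lemma~4 are the circles with $b(\rho)=k[\hat\tau(1+\rho)-\tau]$ and $\tilde\tau=\tau/(1+\rho)$. For them
\[
r=q(\rho)/b(\rho).
\]
Condition \eqref{strict} thus reads $\rho q(\rho)<0$, and in this family it is both necessary and sufficient. For instance, $q=-\rho^3$ and $q=\rho^3$ have the same linearisation, and both have $\lim r=0$. The criterion of \cite{AH} cannot separate them, but only the first is stabilised.

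Where the limit in \cite{AH} has the wrong sign, that theorem gives exponential instability, whereas ours exclude asymptotic stability. In the generality of Theorem~2 one cannot conclude more. If $q$ is the derivative of $-\rho^6(2+\sin(1/\rho))$, then $r$ takes both signs arbitrarily close to the target, and yet $V$ shows that the target is Lyapunov stable.

We finally turn to Theorem~3. The update $\hat\tau\mapsto\hat\tau+\beta(T-\hat\tau)$ is faithful for every $\beta\ne0$, with $\sigma=\sgn\beta$. For $\beta=1$ it sets the delay to the last return time, in the manner of \cite{KPP}. A continuous law of gradient type is
\[
\frac{d\hat\tau}{dt}=\beta\,\bigl\langle x(t-\hat\tau)-x(t),\,x(t)-x(t-t_0)\bigr\rangle ,
\]
with a small fixed $t_0>0$. For a $T$-periodic signal, the mismatch $\delta=\hat\tau-T$ obeys $\dot\delta=-\beta c(t)\delta$, where $c(t)$ is close to $\langle\dot x^*(t),x^*(t)-x^*(t-t_0)\rangle>0$. So this law is also faithful, with $\sigma=\sgn\beta$. For $\beta>0$ neither law can stabilise a hyperbolic orbit with odd $m$, whatever the gain, the memory matrix or the speed of tuning. The stabilisations in \cite{Fie,PN,Sie} are thus lost for such orbits as soon as one of these laws is added.

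The remaining possibility $i=\sigma=-1$ requires a law which, on its own, moves away from the correct period. This agrees with the sign found in \cite{Nov} and resembles the unstable controller of \cite{Pyr01}. To see that it can work, add the law $d\hat\tau/dt=-\beta\Delta$ to \eqref{ex}. As above, $\sigma=\sgn\beta$. Let $\alpha=b'(0)$ lie in $(0,k\tau)$. The linearisation in $(\rho,\hat\tau)$ has the characteristic equation
\[
(z-\alpha)(z+\beta)+k(1-e^{-z\tau})=0 .
\]
For $\beta=0$ there is a simple root $z=0$. All other roots have negative real part, by the functional $V$ with $q=(\alpha-k\tau)\rho$. The simple root moves to $z=\alpha\beta/(k\tau-\alpha)+O(\beta^2)$, so the closed loop is linearly stable for small negative $\beta$.

For $|i|\ne1$ no faithful law of either sign succeeds. The fold orbit $b=\rho^2$ in \eqref{ex} is stabilised by the fixed delay $\tau$, because $\rho q(\rho)<0$, but by no admissible control with faithful tuning. This restricts the suggestion in \cite{Sie} of tracking a branch of orbits by delayed feedback with automatic adjustment of the delay. A controller of this kind which is to remain asymptotically stable at a fold must violate one of our hypotheses, for instance through an update rule which is discontinuous at the target.

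\begin{thebibliography}{99}
\bibitem{OGY} E. Ott, C. Grebogi and J. A. Yorke, Phys. Rev. Lett. \textbf{64}, 1196 (1990).
\bibitem{Pyr92} K. Pyragas, Phys. Lett. A \textbf{170}, 421 (1992).
\bibitem{SSG} J. E. S. Socolar, D. W. Sukow and D. J. Gauthier, Phys. Rev. E \textbf{50}, 3245 (1994).
\bibitem{Nak} H. Nakajima, Phys. Lett. A \textbf{232}, 207 (1997).
\bibitem{NU} H. Nakajima and Y. Ueda, Physica D \textbf{111}, 143 (1998).
\bibitem{Fie} B. Fiedler, V. Flunkert, M. Georgi, P. H\"ovel and E. Sch\"oll, Phys. Rev. Lett. \textbf{98}, 114101 (2007).
\bibitem{HA} E. W. Hooton and A. Amann, Phys. Rev. Lett. \textbf{109}, 154101 (2012).
\bibitem{AH} A. Amann and E. W. Hooton, An odd-number limitation of extended time-delayed feedback control in autonomous systems, arXiv:1307.8316 (2013).
\bibitem{Just} W. Just, D. Reckwerth, J. M\"ockel, E. Reibold and H. Benner, Phys. Rev. Lett. \textbf{81}, 562 (1998).
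\bibitem{NP} V. Novi\v{c}enko and K. Pyragas, Phys. Rev. E \textbf{86}, 026204 (2012).
\bibitem{PN} K. Pyragas and V. Novi\v{c}enko, Time-delayed feedback control design beyond the odd number limitation, arXiv:1305.1507 (2013).
\bibitem{Sie} J. Sieber, Generic stabilizability for time-delayed feedback control, arXiv:1508.05671 (2015).
\bibitem{HKR} E. Hooton, P. Kravetc and D. Rachinskii, Equivariant versions of odd number theorem, arXiv:1701.00297 (2017).
\bibitem{dWS} B. de Wolff and I. Schneider, Geometric invariance of determining and resonating centers: Odd- and any-number limitations of Pyragas control, arXiv:2103.09168 (2021).
\bibitem{KPP} A. Kittel, J. Parisi and K. Pyragas, Phys. Lett. A \textbf{198}, 433 (1995).
\bibitem{PP} V. Pyragas and K. Pyragas, Phys. Lett. A \textbf{375}, 3866 (2011).
\bibitem{Nov} V. Novi\v{c}enko, Comment on ``Adaptive modification of the delayed feedback control algorithm with a continuously varying time delay'', arXiv:2003.01596 (2020).
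\bibitem{KZ} M. A. Krasnosel'skii and P. P. Zabreiko, \emph{Geometrical Methods of Nonlinear Analysis} (Springer, 1984).
\bibitem{Ful} F. B. Fuller, Amer. J. Math. \textbf{89}, 133 (1967).
\bibitem{GD} A. Granas and J. Dugundji, \emph{Fixed Point Theory} (Springer, 2003).
\bibitem{Ste} H. Steinlein, Math. Z. \textbf{126}, 176 (1972).
\bibitem{MPN} J. Mallet-Paret and R. D. Nussbaum, Asymptotic fixed point theory and the beer barrel theorem, J. Fixed Point Theory Appl. \textbf{4}, 203 (2008).
\bibitem{Pyr01} K. Pyragas, Phys. Rev. Lett. \textbf{86}, 2265 (2001).
\end{thebibliography}

\end{document}
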